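\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title[Higher derivatives of Eisenstein series]{Zeros of the higher derivatives of the classical Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Lin proved that the derivative of the Eisenstein series $E_2$ has at most one zero in each translate $\gamma(F_0)$ of the basic fundamental domain of $\Gamma_0(2)$. We study derivatives of every order. Their theorem holds for $E_2^{(n)}$ when $n=1,2,3$, and for no larger $n$. For every even weight $k\ge2$ we prove that $E_k^{(n)}$ has
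\[
n/2-\kappa\,\Phi(\gamma^{-1}\infty)\,n^{2/3}+O(n^{3/5+\varepsilon})
\]
zeros in $\gamma(F_0)$, uniformly in $\gamma$. Here $\kappa>0$ is explicit, and $\Phi(C)$ is the sum of the real cube roots of the six cross-ratios of $0,1,\infty,C$. We also count the zeros in the fundamental domains of $SL(2,\Z)$, and show that they become equidistributed with respect to hyperbolic area.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The valence formula gives the number of zeros of a modular form in any fundamental domain. Differentiation destroys modularity, and the number of zeros of a derivative may change from one domain to another. The aim of this paper is to count, in all these domains at once, the zeros of the higher derivatives of the Eisenstein series.

Let $\HH$ be the upper half-plane, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. For even $k\ge2$, the normalized Eisenstein series is
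\[
E_k(\tau)=\sum_{m\ge0}a_mq^m=1-\frac{2k}{B_k}\sum_{m\ge1}\sigma_{k-1}(m)q^m .
\]
With $\delta_2=1$ and $\delta_k=0$ for $k\ge4$, it satisfies
\begin{equation}\label{mod}
E_k(\gamma\tau)=(c\tau+d)^kE_k(\tau)+\delta_k\frac{6c}{\pi i}(c\tau+d),\qquad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\Z).
\end{equation}
We use the closed fundamental domains
\begin{align*}
F_0&=\{\tau\in\HH\mid 0\le\Re\tau\le1,\ |\tau-\tfrac12|\ge\tfrac12\},\\
F&=\{\tau\in\HH\mid 0\le\Re\tau\le1,\ |\tau|\ge1,\ |\tau-1|\ge1\}
\end{align*}
of $\Gamma_0(2)$ and $SL(2,\Z)$. Let $N_{k,n}(S)$ be the number of zeros of $E_k^{(n)}$ in a set $S$, counted with multiplicity. Our starting point is the following result of Chen and Lin.

\medskip
\noindent{\bf Theorem A.} \cite{CL} {\it For $\gamma\in\Gamma_0(2)$, the number $N_{2,1}(\gamma(F_0))$ is $1$ if $c\ne0$ and $0$ if $c=0$.}
\medskip

First derivatives are now well understood. Analogues of Theorem A were obtained for $E_4$ by Chen and Lin, and for $E_6$ by Chen; see \cite{Chen}. Bonk \cite{Bonk} derived all three from explicit conformal maps. Gun and Oesterl\'e \cite{GO} counted the zeros of $E_k'$, $k\ge4$, in every translate of the standard domain of $SL(2,\Z)$. Van Ittersum and Ringeling \cite{IR} extended this to real quasimodular forms of depth one, and showed that in any depth the count is a piecewise constant function of $-d/c$. More recently, Sebbar \cite{Seb} counted the zeros of $E_2$ itself by height, and Kina and Shin \cite{KS} counted the zeros of the higher derivatives of $\eta^3$ on two vertical lines. We have found no count of the zeros of $E_k^{(n)}$ in fundamental domains for $n\ge2$.

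Our first result determines the orders for which Theorem A remains true.

\begin{theorem}\label{low}
\begin{itemize}
\item[(1)] Let $n\in\{1,2,3\}$ and $\gamma\in\Gamma_0(2)$. Then $N_{2,n}(\gamma(F_0))$ is $1$ if $c\ne0$ and $0$ if $c=0$. No zero lies on the boundary of $\gamma(F_0)$.
\item[(2)] Let $n\ge4$. Then $N_{2,n}(F_0)\ge1$, and $N_{2,n}(\gamma(F_0))\ge2$ for some $\gamma\in\Gamma_0(2)$.
\end{itemize}
\end{theorem}

This leaves two questions for general $n$: \emph{how many zeros does $\gamma(F_0)$ contain, and is their number still the same for all $\gamma$ with $c\ne0$?} To state the answer, we use real cube roots and set
\[
\varphi(C)=C^{1/3}+(1-C)^{1/3},\qquad
\Phi(C)=\varphi(C)+\varphi\Big(\frac1{1-C}\Big)+\varphi\Big(1-\frac1C\Big).
\]
With $\varphi(\infty)=0$, both functions are continuous on $\R\cup\{\infty\}$. We also set
\begin{equation}\label{kappa}
\rho(\xi)=\min_{m\in\Z_{\ge0}}\big(|\xi|-\sqrt m\big)^2,\qquad
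\kappa=\frac{4}{9(2\pi)^{2/3}}\int_0^\infty\frac{\rho(\xi)}{\xi^{7/3}}\,d\xi\approx0.142 .
\end{equation}
The following is our main theorem.

\begin{theorem}\label{main}
Let $k\ge2$ be even and $\varepsilon>0$. For all $n\ge1$ and all $\gamma\in SL(2,\Z)$,
\[
N_{k,n}(\gamma(F_0))=\frac n2-\kappa\,\Phi\Big(-\frac dc\Big)n^{2/3}+O(n^{3/5+\varepsilon}).
\]
The implied constant depends only on $k$ and $\varepsilon$.
\end{theorem}

The uniformity in $\gamma$ gives the replacement for the bound ``at most one'', and a negative answer to the second question.

\begin{corollary}\label{cor}
As $\gamma$ runs over the elements of $\Gamma_0(2)$ with $c\ne0$,
\begin{align*}
\max_\gamma N_{k,n}(\gamma(F_0))&=\tfrac n2-2\kappa n^{2/3}+O(n^{3/5+\varepsilon}),\\
\min_\gamma N_{k,n}(\gamma(F_0))&=\tfrac n2-(2^{2/3}+2^{4/3}-2)\kappa n^{2/3}+O(n^{3/5+\varepsilon}).
\end{align*}
In particular, for each $k$ there are only finitely many $n$ for which these domains all contain the same number of zeros.
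\end{corollary}

Theorem \ref{main} follows from a finer statement. Its second part contrasts with the case $k=2$, $n=1$, where the zeros, moved into $F_0$, lie on three curves \cite{CL}.

\begin{theorem}\label{fine}
Let $k\ge2$ be even and $\varepsilon>0$. The following hold uniformly in $\gamma\in SL(2,\Z)$.
\begin{itemize}
\item[(1)] We have $N_{k,n}(\gamma(\partial F))=O(n^{3/5+\varepsilon})$ and
\[
N_{k,n}(\gamma(F))=\frac n6-\kappa\,\varphi\Big(-\frac dc\Big)n^{2/3}+O(n^{3/5+\varepsilon}).
\]
\item[(2)] If $\Omega\subset\HH$ is compact with piecewise smooth boundary, then
\[
N_{k,n}(\gamma(\Omega))=\frac n{2\pi}\iint_\Omega\frac{dx\,dy}{y^2}+O_\Omega(n^{3/5+\varepsilon}).
\]
\end{itemize}
\end{theorem}

\begin{remark}
We do not claim that the exponent $3/5$ is optimal. Nor do we determine the least $n$ for which $N_{2,n}(\gamma(F_0))$ varies among the $\gamma\in\Gamma_0(2)$ with $c\ne0$.
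\end{remark}

The proof starts from an expansion of $E_k^{(n)}(\gamma\tau)$ in Laguerre polynomials, indexed by $m\in\Z_{\ge0}$. We compare the sum with its largest term. Maximizing over real $m$ produces hyperbolic area, and the restriction to integers produces the term $n^{2/3}$. The main difficulty is to exclude cancellation throughout a small disc, uniformly in $\gamma$. We do this on discs of radius $n^{-2/5+\varepsilon}$, by integrating $E_k$ against a Gaussian adapted to a suitably chosen cusp.

Several ideas come from earlier work. The use of $C=-d/c$ as a real parameter is taken from \cite{CL}; see also \cite{GO,IR}. The appearance of Laguerre polynomials in the derivatives of $e^{-1/z}$ is classical; see \cite{HS} for recent related results. Counting zeros through the logarithm of the modulus follows Shiffman and Zelditch \cite{SZ} and Rudnick \cite{Rud}. Passing to a point where a quadratic phase is rational, as in Case 3 of Section \ref{lower}, is a device from the method of Bombieri and Iwaniec \cite{BI}.

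Section \ref{first} gives the Laguerre expansion and the proof of Theorem \ref{low}. Section \ref{model} studies the largest term, and Section \ref{lower} proves the lower bound. The remaining results are deduced in Section \ref{count}.

\section{The Laguerre expansion and the first three derivatives}\label{first}

In this section we transfer the zeros in $\gamma(F_0)$ to $F_0$ and prove Theorem \ref{low}.

\subsection{The functions $f_C$}
Let $L=L_n^{(k-1)}$ be the Laguerre polynomial. Thus $L(\zeta)$ is the coefficient of $t^n$ in $(1-t)^{-k}e^{-\zeta t/(1-t)}$, and its leading term is $(-\zeta)^n/n!$. For $C\in\R$ put $\zeta=-2\pi i(\tau-C)$ and
\begin{equation}\label{G}
G_C(\tau)=\sum_{m\ge0}a_mq^mL(m\zeta)-\frac{12\delta_k}{\zeta},\qquad
f_C(\tau)=\frac{n!}{(-\zeta)^n}G_C(\tau).
\end{equation}
The function $f_C$ is a polynomial in $1/\zeta$ whose coefficients are holomorphic in $\tau$. It tends locally uniformly to $f_\infty:=(2\pi i)^{-n}E_k^{(n)}$ as $|C|\to\infty$.

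\begin{lemma}
For $\gamma\in SL(2,\Z)$ and $C\in\R\cup\{\infty\}$,
\begin{equation}\label{equi}
f_{\gamma C}(\gamma\tau)=(c\tau+d)^{k+2n}f_C(\tau).
\end{equation}
In particular, $N_{k,n}(\gamma(S))$ is the number of zeros of $f_{-d/c}$ in $S$.
\end{lemma}

\begin{proof}
First let $c\ne0$ and $C=-d/c$. Put $\tau_t=C+(\tau-C)/(1-t)$. Then $\gamma\tau_t=\gamma\tau+t(\tau-C)/(c\tau+d)^2$, while \eqref{mod} gives
\[
E_k(\gamma\tau_t)=(c\tau+d)^k\Big(\sum_{m\ge0}\frac{a_mq^m}{(1-t)^k}e^{-m\zeta t/(1-t)}-\frac{12\delta_k}{\zeta(1-t)}\Big).
\]
Comparing coefficients of $t^n$ proves \eqref{equi} in this case. The case $c=0$, $C=\infty$ is trivial. The cocycle relation for $c\tau+d$ then gives \eqref{equi} for all $C\in\mathbb Q\cup\{\infty\}$, and continuity gives the rest.
\end{proof}

The map $\gamma_1\tau=1/(1-\tau)$ has order three. It permutes cyclically the points $\infty,0,1$ and the three intervals between them. Moreover
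\begin{equation}\label{three}
F_0=F\cup\gamma_1(F)\cup\gamma_1^2(F),
\end{equation}
and the three pieces meet only along their boundaries.

In the rest of this section $k=2$ and $n$ is fixed. For $\Im\tau\ge1$, \eqref{G} gives
\begin{equation}\label{asym}
f_C(\tau)=\frac{(n+1)!}{(-\zeta)^n}\big(1+O(|\zeta|^{-1})\big)-24q\big(1+O(|q|+|\zeta|^{-1})\big).
\end{equation}

\begin{lemma}\label{cusp}
Consider the zeros of $f_C$ with bounded real part and $\Im\tau\ge Y_1$, where $Y_1$ is a sufficiently large constant. If $C$ stays in a fixed bounded set, there are none. As $C\to+\infty$, they are simple, their imaginary parts tend to $\infty$, and their real parts approach $\frac n4+\Z$, with exactly one zero for each such real part.
\end{lemma}

\begin{proof}
By \eqref{asym}, such a zero satisfies $|q|\asymp|\zeta|^{-n}$. This is impossible for bounded $C$. For large $C$ it forces $\Im\tau=\frac n{2\pi}\log C+O(1)$. Now apply Hurwitz's theorem to
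\[
(2\pi C)^nf_C\Big(\tau+\frac{in}{2\pi}\log(2\pi C)\Big)\longrightarrow(n+1)!\,i^n-24e(\tau).\qedhere
\]
\end{proof}

\subsection{The orders $n\le3$}
By Ramanujan's differential equations, for $n=1,2,3$ the function $f_\infty$ is a positive multiple of $R_n(E_2)$, where
\[
R_1=x^2-E_4,\quad R_2=x^3-3E_4x+2E_6,\quad R_3=x^4-6E_4x^2+8E_6x-3E_4^2 .
\]
By \eqref{mod} and \eqref{equi}, $f_C$ is the same multiple of $R_n(E_2-12/\zeta)$. At $\tau=iy$ put $E_2^*=E_2-3/(\pi y)$, which is real. Then
\begin{equation}\label{circle}
E_2-\frac{12}\zeta=E_2^*-\frac3{\pi y}\cdot\frac{y-iC}{y+iC}.
\end{equation}

\begin{lemma}\label{roots}
Let $n\le3$ and $\tau=iy$. Every nonreal root $x$ of $R_n$ satisfies $|x-E_2^*|<3/(\pi y)$.
\end{lemma}

\begin{proof}
The roots of $R_1$ and $R_2$ are real, since $E_4>0$ and $E_4^3>E_6^2$ on the imaginary axis. Let $n=3$. Replacing $y$ by $1/y$ multiplies $E_2^*$ and the roots by $-y^2$, so we may assume $y\ge1$. The required inequality is equivalent to $\Re\frac{12}{E_2-x}>2\pi y$.

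Up to scaling, $R_3$ is the $3$-division polynomial. Its roots are $-3\wp(z)/\pi^2$, where $\wp$ has periods $1,\tau$ and $z=\frac13,\frac\tau3,\frac{\tau\pm1}3$. The first two are real and the last two are conjugate. Let $t=e^{-2\pi y/3}<1/8$. For $z=\frac{\tau+1}3$, the $q$-expansion of $\wp$ gives
\[
\frac{x-E_2}{12}=\sum_{m\ge1}\big(\sigma_1(m)-\sigma_1(m/3)\big)e(m/3)t^m=A\,e(1/3)+B\,e(2/3),
\]
where $\sigma_1(m/3)=0$ if $3\nmid m$. The real numbers $A$ and $B$ differ from $t-3t^3+7t^4$ and $3t^2-3t^3+6t^5$ by at most $\sum_{m\ge6}m^2t^m<t^4$. Hence $0.95t\le A\le t$ and $\frac52t^2\le B\le3t^2$, so $\theta=B/A$ lies in $[\frac52t,\frac12]$. Therefore
\[
\Re\frac{12}{E_2-x}=\frac{1+\theta}{2A(1-\theta+\theta^2)}\ge\frac{1+2\theta}{2A}\ge\frac{e^{2\pi y/3}+5}2>2\pi y .
\]
The last inequality holds at $y=1$, and its left side has the larger derivative for $y\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}] We assume $n\le3$ in the first three steps.

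\smallskip
\textbf{Step 1.} \emph{No $f_C$ vanishes on $\partial F_0$.}

By \eqref{equi} it suffices to consider $\tau=iy$. If $C\ne0,\infty$, the point \eqref{circle} is nonreal and at distance $3/(\pi y)$ from $E_2^*$, so Lemma \ref{roots} applies. The $q$-expansion gives $f_\infty(iy)<0$, and the case $C=0$ follows from \eqref{equi}.

\smallskip
\textbf{Step 2.} \emph{$f_\infty$ has no zero in $F_0$.}

We apply the argument principle to $F_0$ with its cusps cut off. The vertical sides contribute nothing, and the top contributes $-2\pi$. By \eqref{equi} and \eqref{asym}, near the cusps $0$ and $1$ the function $f_\infty$ is asymptotic to a multiple of $\tau^{-n-2}$ and $(\tau-1)^{-n-2}$ respectively. As $F_0$ has angle zero there, these cuts contribute $o(1)$.

On the semicircle, $f_\infty(\frac{iy}{1+iy})$ is a positive multiple of
\[
(1+iy)^{2n+2}(x-E_2^*)^{n+1}\prod_{j=0}^n\frac{x-x_j}{x-E_2^*},\qquad 0<y<\infty,
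\]
where $x$ is the point \eqref{circle} with $C=-1$ and the $x_j$ are the roots of $R_n$ at $iy$. The arguments of the first two factors change by $(n+1)\pi$ and $-(n+1)\pi$.

By Lemma \ref{roots}, none of the quotients lies in $(-\infty,0]$. So the sum $\Theta(y)$ of their principal arguments is continuous. Replacing $y$ by $1/y$ turns $x$ into $-y^2\bar x$, whence $\Theta(1/y)=-\Theta(y)$. As $y\to\infty$, $R_n$ converges exponentially fast to $(x-1)^n(x+n)$. The $n$ quotients belonging to the roots near $1$ tend to $2$. The remaining root is real, and its quotient has positive imaginary part and argument tending to $\pi$. Thus $\Theta$ changes by $2\pi$, and the total variation along the boundary is zero.

\smallskip
\textbf{Step 3.} \emph{For $C\in\R\setminus\{0,1\}$, $f_C$ has exactly one zero in $F_0$.}

By the symmetry $\gamma_1$ we may assume $C>1$. The numbers $C,\gamma_1C,\gamma_1^2C$ are finite, so Lemma \ref{cusp} keeps the zeros away from all three cusps, locally uniformly in $C$. By Step 1, their number is constant on $(1,\infty)$.

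Let $C\to+\infty$. Since $\gamma_1C$ and $\gamma_1^2C$ stay bounded, there is no zero near $0$ or $1$. By Step 2 there is eventually none in any given compact subset of $F_0$. Since $n/4\notin\Z$, Lemma \ref{cusp} gives exactly one near $\infty$. This proves the claim. Part (1) follows, because $-d/c\notin\Z$ when $c\ne0$ is even.

\smallskip
\textbf{Step 4.} \emph{The orders $n\ge4$.}

Evaluate $-f_\infty/(24q)=\sum_{m\ge1}m^n\sigma_1(m)q^{m-1}$ at $q=-2^{1-n}/3$. The first two terms are $1$ and $-2$. The other positive terms decrease with $n$, and for $n=4$ their sum is $324/24^2+3750/24^4+\cdots<0.6$. So the series vanishes at some $q\in(-1/24,0)$. Since $e^\pi<24$, this gives a zero of $f_\infty$ in the interior of $F_0$.

For all large $C$, $f_C$ has a zero near this one. By Lemma \ref{cusp} it also has a zero with large imaginary part and bounded real part. Since $f_{C+1}(\tau+1)=f_C(\tau)$, some large $C\in\frac12+\Z$ has both zeros in $F_0$. This proves (2), with $c=2$.
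\end{proof}

\section{The largest term of the expansion}\label{model}

The purpose of this section is to describe the size of the terms in \eqref{G} for large $n$. From now on $k$ and $0<\varepsilon<1/100$ are fixed, $n$ is large, and
\[
\lambda=n^{\varepsilon},\qquad r=n^{-2/5}\lambda^5 .
\]
Implied constants may depend on $k$ and $\varepsilon$, but never on $C$ or $\gamma$. For $C\in\R$ we write $\tau=C+X+iY$, so that $\zeta=2\pi(Y-iX)$.

Define
\[
P(s)=1-\Re s+\frac1{2\pi}\int_0^4\log|s-t|\sqrt{\frac{4-t}t}\,dt .
\]
The measure here is the Marchenko--Pastur law, whose Cauchy transform is $\frac12(1-\sqrt{1-4/s})$. Integrating this transform and comparing at infinity gives, for $s\notin[0,4]$,
\begin{equation}\label{P}
P(s)=\Re(\omega-1+\log\omega),\qquad \omega+\omega^{-1}=2-s,\quad|\omega|>1 .
\end{equation}
In particular $P(0)=0$, and $|P(s)-P(s')|\ll|s-s'|^{1/2}$ for $|s-s'|\le1$.

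\begin{lemma}\label{lag}
For all $z\in\mathbb C$ we have $\log|e^{-z}L(z)|\le nP(z/n)+O(\log^2n)$. If $|\Im z|\ge1/n$, then $\log|e^{-z}L(z)|=nP(z/n)+O(\log^2n)$.
\end{lemma}

\begin{proof}
Let $\nu=n+k-1$. We use three classical facts \cite[Chapters V and VI]{Sz}. The zeros of $L$ and of $L^{(1)}_{\nu-1}$ are simple and lie in $(0,5n)$. The polynomial $L$ is the $(k-2)$-th derivative of $L^{(1)}_{\nu-1}$. Finally, $te^{-t/2}L_{\nu-1}^{(1)}(t)$ solves $y''+Qy=0$ with $Q=\nu/t-1/4$.

The Pr\"ufer angle of this solution satisfies $\theta'=\sqrt Q+\frac{Q'}{4Q}\sin2\theta$. Hence the number of zeros in any subinterval of $[1/\nu,4\nu-1]$ is $\frac1\pi\int\sqrt Q+O(\log n)$. This accounts for all but $O(\log n)$ of the zeros. By Rolle's theorem, the number of zeros of $L$ in $[0,x]$ is therefore
\[
\frac1{2\pi}\int_0^{\min(x,4n)}\sqrt{\frac{4n-t}t}\,dt+O(\log n).
\]
If $|\Im z|\ge1/n$, the total variation of $\log|z-t|$ on $0\le t\le5n$ is $O(\log n)$. Partial summation over the zeros and Stirling's formula give the second assertion. The first follows, since $|L(z)|$ increases with $|\Im z|$ and $nP(z/n)$ changes by $O(1)$ when $z$ moves by $1/n$.
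\end{proof}

For real $m\ge0$ put $\Psi_m(\tau)=nP(m\zeta/n)$. If $X\ne0$ and $\omega=\omega(m\zeta/n)$, then \eqref{P} gives
\begin{equation}\label{conc}
\partial_m\Psi_m=\frac nm(\Re\omega-1),\qquad
\partial_m^2\Psi_m=-\frac n{m^2}\cdot\frac{|\omega|^2-1}{|\omega+1|^2}<0 .
\end{equation}
The maximum over $m$ occurs at $\omega=1+iX/Y$. Its position and value are
\begin{equation}\label{star}
m^*=\frac{nX^2}{2\pi Y(X^2+Y^2)},\qquad \Psi^*=n\log\frac{|\tau-C|}Y .
\end{equation}
If $X=0$, then $\Psi_m$ is strictly decreasing in $m$, and \eqref{star} still holds. Put $D_j=\Psi_{j+1}-\Psi_j$ and
\[
\Psi=\max_{m\in\Z_{\ge0}}\Psi_m=\sum_{j\ge0}\max(D_j,0)\le\Psi^* .
\]

\begin{lemma}\label{dom}
Let $Y\ge1/2$. Then $\log|G_C|\le\Psi+\lambda$. If $|X|\ge1/n$ and $|D_j|\ge\lambda$ for all integers $j\ge0$ with $|j-m^*|\le2$, then also $\log|G_C|\ge\Psi-\lambda$.
\end{lemma}

\begin{proof}
Since $P(s)=-\Re s+\log(4+|s|)+O(1)$, for $m>n^2$ we have
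\[
\Psi_m\le\Psi_1-\pi(m-1)+n\log m+O(n)\le\Psi-m .
\]
By Lemma \ref{lag}, these terms of \eqref{G} contribute $O(e^{\Psi-n})$. Include $-12\delta_k/\zeta$ in the term $m=0$. For $m\le n^2$, the $m$-th term has modulus at most $\exp(\Psi_m+O(\log^2n))$, and it has this size when $|X|\ge1/n$. Under the hypothesis on $D_j$, concavity shows that one $\Psi_m$ exceeds all the others by at least $\lambda$. Both assertions follow.
\end{proof}

For $X\ne0$ the function $D_j$ is harmonic, and with $s=m\zeta/n$,
\begin{equation}\label{grad}
\partial_YD_j+i\partial_XD_j=2\pi\int_j^{j+1}\omega'(s)\,dm,\qquad \omega'(s)=-\frac1{1-\omega^{-2}} .
\end{equation}
Since $|\omega|>1$, we have $\Re\omega'\le-1/2$, so
\begin{equation}\label{mono}
\partial_YD_j\le-\pi .
\end{equation}
Also $D_j<0$ on $X=0$. Hence $\Psi$ is subharmonic. Let $\mu=\frac1{2\pi}\Delta\Psi$ be its Riesz measure.

\begin{lemma}\label{mass}
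For an interval $I$ and $Y_1\ge1/2$,
\[
\mu\{\Re\tau\in I,\ Y\ge Y_1\}\ll|I|(1+n/Y_1)\log n .
\]
\end{lemma}

\begin{proof}
By \eqref{mono}, the curve $D_j=0$ meets each vertical line at most once. The Riesz measure of $\max(D_j,0)$ is $\frac1{2\pi}|\nabla D_j|^2|\partial_YD_j|^{-1}dX$ on this curve. There we have $j<m^*\le n/(2\pi Y)$.

We use \eqref{grad} and the bound $|\omega'(s)|\ll1+|s|^{-1/2}+|s-4|^{-1/2}$. Note that $\Re s=2\pi mY/n$. If $j\ge1$, then $\Re s\le2$ for $j\le m\le j+1$, so $|\nabla D_j|^2\ll1+n/((j+1)Y)$. If $j=0$, integrating the two singularities gives the same bound. Now sum over $j\le n/(2\pi Y_1)$.
\end{proof}

Recalling $\rho$ from \eqref{kappa}, we define
\[
V(X,Y)=-\pi Y\rho(\xi),\qquad \xi=\xi(X,Y)=\sqrt{n/2\pi}\;XY^{-3/2}.
\]
Clearly $|V|\ll Y/(1+\xi^2)$.

\begin{lemma}\label{approx}
For $1/2\le Y\le n^{2/5}$ we have $\Psi=\Psi^*+V+O(n^{1/5})$.
\end{lemma}

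\begin{proof}
Let $\beta=X/Y$, so that $\beta^2/(1+\beta^2)=2\pi Ym^*/n$ and $\xi^2=m^*(1+\beta^2)$. We first show that
\begin{equation}\label{def}
\Psi^*-\Psi\ll Y/(1+m^*).
\end{equation}
If $m^*<1$, then $\Psi^*-\Psi\le\Psi^*\le n\beta^2/2\ll Y$. Suppose $m^*\ge1$. For $0<m\le m^*$ we have $\Re\omega\ge1$, so $\log|\omega|\le\Psi_m/n\le\frac12\log(1+\beta^2)$. Then \eqref{conc} gives
\[
|\partial_m^2\Psi_m|\le nm^{-2}(1-|\omega|^{-2})\le2\pi Ym^*/m^2 .
\]
Taylor's formula between $\lfloor m^*\rfloor$ and $m^*$ proves \eqref{def}.

If $Y\le n^{1/5}$ or $m^*\ge Yn^{-1/5}$, both $\Psi^*-\Psi$ and $V$ are $O(n^{1/5})$. Otherwise $\beta\ll n^{-1/5}$, and the extrema defining $\Psi$ and $\rho(\xi)$ are attained at integers $m\ll Yn^{-1/5}$. For such $m$, the number $s=\frac{2\pi mY}n(1-i\beta)$ is $O(n^{-2/5})$. By \eqref{P},
\[
P(s)=\Re\Big(2\sqrt{-s}-\frac s2+\frac{(-s)^{3/2}}{12}\Big)+O(|s|^{2}).
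\]
Moreover $\Re(-1+i\beta)^{1/2}=|\beta|/2+O(|\beta|^3)$ and $\Re(-1+i\beta)^{3/2}=O(|\beta|)$. Hence
\[
\Psi_m=\pi Y(2\sqrt m\,|\xi|-m)+O(n^{1/5}).
\]
Since $\Psi^*=\pi Y\xi^2+O(n^{1/5})$, the lemma follows.
\end{proof}

The next lemma is the source of the term $n^{2/3}$.

\begin{lemma}\label{flux}
We have $\partial_XV\ll\sqrt{n/Y}$ and
\begin{equation}\label{flux1}
\int_0^\infty\partial_XV(X,Y)\,dY=-2\pi\kappa\,n^{2/3}X^{1/3}.
\end{equation}
For all $\delta,Y_1>0$,
\begin{equation}\label{flux2}
\int_{Y_1}^\infty\sup_{|X'-X|\le\delta}|\partial_XV(X',Y)-\partial_XV(X,Y)|\,dY\ll\frac{n\delta}{Y_1}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $|\rho'(t)|\le\min(1,2|t|)$. Taking $|\xi|$ as the variable of integration gives
\[
J(X):=\int_{Y_1}^\infty\partial_XV\,dY=-\frac{2\pi}3\Big(\frac n{2\pi}\Big)^{2/3}X^{1/3}\int_0^{|\xi(X,Y_1)|}\frac{\rho'(t)}{t^{4/3}}\,dt .
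\]
Letting $Y_1\to0$ and integrating by parts proves \eqref{flux1}. The same formula shows that $J$ is Lipschitz, with
\[
J'(X)\ll n^{2/3}|X|^{-2/3}|\xi(X,Y_1)|^{2/3}\ll n/Y_1 .
\]
Finally, $V+nX^2/(2Y^2)=\pi Y\max_m(2\sqrt m|\xi|-m)$ is convex in $X$. So the left side of \eqref{flux2} is at most $J(X+\delta)-J(X-\delta)+O(n\delta/Y_1)$.
\end{proof}

\section{Lower bounds on small discs}\label{lower}

Here we show that the upper bound of Lemma \ref{dom} is nearly attained in every small disc. We write $\mathcal B(\tau,r)$ for the hyperbolic disc with centre $\tau$ and radius $r$.

\begin{theorem}\label{nohole}
Let $C\in\mathbb Q$ and $2/3\le\Im\tau_0\le20n$. Then there is $\tau_1\in\mathcal B(\tau_0,3r)$ such that $\log|G_C(\tau_1)|\ge\Psi(\tau_1)-\lambda$.
\end{theorem}

For $z=x+iy\in\HH$ put
\[
U(z)=\log\frac{y^{n+k/2}|E_k^{(n)}(z)|}{n!},\qquad H(z)=\max_{g\in SL(2,\Z)}\Im(gz).
\]
If $C=-d/c$, then \eqref{G} and \eqref{equi} give
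\begin{equation}\label{U}
U(\gamma\tau)=\log|G_C(\tau)|-\Psi^*(\tau)+\tfrac k2\log Y .
\end{equation}
To $z$ and a matrix $g\in SL(2,\Z)$ with bottom row $(c',d')$ we attach the vector $u+iv=(c'z+d')/\sqrt y$. When $u\ne0$, we also attach
\[
p=\frac vu,\qquad m_0=\frac{nu^2}{2\pi},\qquad w_0=g(x),\qquad A_0=\frac{inu^3v}\pi .
\]
Note that
\begin{equation}\label{w}
w(t):=g(x+yt)=w_0+\frac1{u^2}\cdot\frac t{1+pt}.
\end{equation}

\begin{lemma}\label{test}
Suppose $H(z)\le n^2$ and $1/n\le|u|\le n$. Let $A=A_0+u^4B/\pi$, where $|\arg B|\le1/10$ and $\ell=|B|^{-1/2}$ satisfies
\begin{equation}\label{adm}
n^{-3/5}\lambda^{-3}\le\ell\ll n^{-2/5}\lambda,\qquad|p|\ell\ll n^{-1/5}\lambda .
\end{equation}
Put
\[
\Sigma=\sum_{m\ge0}a_me(mw_0)e^{-\pi(m-m_0)^2/A}.
\]
If $|\Sigma|\ge1$, then $U\ge-O(\log n)$ at some point of $\mathcal B(z,2r)$.
\end{lemma}

\begin{proof}
We call a quantity negligible if it is at most $n^{O(1)}e^{-\lambda/2}$. Put $T=\lambda\ell$ and $S=n^{-3/5}\lambda^{-4}$. Then
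\[
S\le\ell,\quad T=o(r),\quad |p|T=o(1),\quad np^2T^2S\ll1,\quad nrS=\lambda .
\]
Let $\mathcal R$ be the rectangle $|\Re t|\le T$, $|\Im t|\le S$, and let $I=[-T,T]+i/n$.

\smallskip
\textbf{Step 1.} \emph{The test function.}

Let $\phi(w)=\exp(-2\pi im_0(w-w_0)-\pi A(w-w_0)^2)$. In the variable $\hat t=u^2(w-w_0)$,
\begin{equation}\label{phi}
\phi=\exp\big(-in(\hat t+p\hat t^2)-B\hat t^2\big).
\end{equation}
At $w=w(t)$ we have $\hat t=t/(1+pt)$ and $\hat t+p\hat t^2=t-p^2t^3/(1+pt)^2$. The last fraction is real for real $t$ and has derivative $O(p^2T^2)$ on $\mathcal R$. Its imaginary part is therefore $O(1/n)$. Since $\hat t=t(1+o(1))$, the function $\psi(t)=(u+vt)^{k-2}\phi(w(t))$ satisfies
\begin{equation}\label{psi}
|\psi(t)|\le n^{O(1)}\exp\Big(n\Im t-\frac{(\Re t)^2}{2\ell^2}\Big),\qquad t\in\mathcal R .
\end{equation}

\textbf{Step 2.} \emph{Let $f(t)=y^{k/2}E_k(x+yt)$. Then $\int_If\psi\,dt-A^{-1/2}\Sigma$ is negligible.}

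By \eqref{mod} and $w'(t)=(u+vt)^{-2}$,
\[
E_k(w)\phi(w)\,dw=\Big(f(t)+\frac{6\delta_kp}{\pi i(1+pt)}\Big)\psi(t)\,dt .
\]
The integral of the second term is negligible: move $I$ to the lower edge of $\mathcal R$ and use \eqref{psi}.

Extend the arc $w(I)$ by two horizontal rays. On them $\Im\hat t\asymp1/n$ and $|\Re\hat t|\ge T/2$. Hence $|E_k(w)|\le n^{O(1)}$, and \eqref{phi} gives $|\phi|\ll\exp(-(\Re\hat t)^2/(3\ell^2))$. So the rays contribute a negligible amount. On the extended path we may integrate the Fourier series of $E_k$ term by term, and the Gaussian integrals sum to $A^{-1/2}\Sigma$.

\smallskip
\textbf{Step 3.} \emph{Up to a negligible error, $|\int_If\psi\,dt|\le n^{O(1)}\sup_{\mathcal B(z,2r)}e^U$.}

We have $(\Im z')^{k/2}|E_k(z')|\ll H(z')^{k/2}$ on $\HH$. For $k=2$ this follows from the modularity of $E_2-3/(\pi\Im z')$. Thus $|f(t)|\le n^{O(1)}$ for $|\Re t|\le4$ and $n^{-2}\le\Im t\le4$. Cauchy's estimate on a circle of radius $(1-1/n)\Im t$ gives
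\begin{equation}\label{cauchy}
|f^{(j)}(t)|/j!\le n^{O(1)}(\Im t)^{-j}
\end{equation}
for $0\le j\le n$, $|\Re t|\le1$ and $1/n\le\Im t\le2$. By Taylor's formula,
\[
f(t)=\sum_{j<n}\frac{(-i(1+r))^j}{j!}f^{(j)}(t+i(1+r))+\frac{(-i)^n}{(n-1)!}\int_0^{1+r}s^{n-1}f^{(n)}(t+is)\,ds .
\]
Write this as $f_1+f_2+f_3$. Here $f_1$ is the finite sum, $f_2$ is the part of the integral with $s\le1-r$, and $f_3$ is the rest. With $\sigma=\Im t$, \eqref{cauchy} gives
\begin{align*}
|f_1(t)|&\le n^{O(1)}\Big(\frac{1+r}{1+r+\sigma}\Big)^n\le n^{O(1)}e^{-n\sigma(1-r/2)}&&(-S\le\sigma\le1/n),\\
|f_2(t)|&\le n^{O(1)}\Big(\frac{1-r}{1-r+\sigma}\Big)^{n-1}\le n^{O(1)}e^{-n\sigma(1+r/2)}&&(1/n\le\sigma\le S).
\end{align*}
Move $I$ to the lower edge of $\mathcal R$ for $f_1\psi$, and to the upper edge for $f_2\psi$. By \eqref{psi} and $nrS=\lambda$, both integrals are negligible, including the vertical parts of the paths. On $I$ we have $|f_3|\le n\sup_{\mathcal B(z,2r)}e^U$ by the definition of $U$. This proves Step 3.

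Since $|A|\le n^{O(1)}$, Steps 2 and 3 prove the lemma.
\end{proof}

To verify that $|\Sigma|\ge1$, we use the arithmetic of the coefficients $a_m$.

\begin{lemma}\label{gauss}
Let $Q=1$, or let $Q\ge\lambda$ be prime. Let $b_1,b_2\in\Z$ with $\gcd(b_2,Q)=1$. Suppose that $0<m_0\le n^3$ and that $Z\in\mathbb C$ satisfies
\[
\Re Z\gg\lambda^2Q^2,\qquad |Z|^2/\Re Z\le m_0^2/\lambda^2 .
\]
Then
\[
\Big|\sum_{m\ge0}a_m\,e\Big(\frac{b_2m^2+b_1m}Q\Big)e^{-\pi(m-m_0)^2/Z}\Big|\ge1 .
\]
\end{lemma}

\begin{proof}
Let $W(x)=x^{k-1}e^{-\pi(x-m_0)^2/Z}$. The Gaussian factor has modulus at most $\exp(-\pi\lambda^2(x/m_0-1)^2)$. Opening the divisor sum, we see that the sum in the lemma equals
\[
a_1\sum_{1\le l\le2m_0}l^{1-k}\sum_{m\in\Z}W(lm)\,e\Big(\frac{b_2l^2m^2+b_1lm}Q\Big)+o(1).
\]
By Poisson summation, the inner sum is $l^{-1}\sum_{j\in\Z}\widehat W(\frac j{lQ})\,\mathcal G(l,j)$, where
\[
\mathcal G(l,j)=\frac1Q\sum_{m\bmod Q}e\Big(\frac{b_2l^2m^2+(b_1l+j)m}Q\Big).
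\]
If $\gcd(l,Q)=1$, then $|\mathcal G(l,j)|=Q^{-1/2}$ and $\mathcal G(l,0)=\mathcal G(1,0)$. Otherwise $\mathcal G(l,j)$ is $1$ for $Q\mid j$ and $0$ for $Q\nmid j$.

The Fourier transform is
\[
\widehat W(\theta)=Z^{1/2}e(-m_0\theta)e^{-\pi Z\theta^2}\sum_{0\le 2j<k}c_jZ^j(m_0-iZ\theta)^{k-1-2j},
\]
where $c_0=1$ and the $c_j$ depend only on $k$. By the hypotheses on $Z$, we have $\widehat W(0)\sim Z^{1/2}m_0^{k-1}$ and $|\widehat W(\theta)|\ll|\widehat W(0)|e^{-\theta^2\Re Z}$. Hence $\sum_{j\ne0}|\widehat W(\frac j{lQ})|\ll|\widehat W(0)|\,l/\lambda$.

If $Q>1$, the multiples $l$ of $Q$ contribute $O(|\widehat W(0)|Q^{-2}\log n)$. So the whole sum is
\[
a_1\widehat W(0)\Big(\mathcal G(1,0)\sum_{\substack{l\le2m_0\\ \gcd(l,Q)=1}}l^{-k}+O\Big(\frac{\log n}{\lambda\sqrt Q}\Big)\Big)+o(1).
\]
Its modulus is $\gg|Z|^{1/2}m_0^{k-1}Q^{-1/2}\gg\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nohole}]
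Choose $\gamma$ with $-d/c=C$, and let $z=\gamma\tau_0$. Then $H(z)\le20n$. The lattice $(\Z z+\Z)/\sqrt y$ has covolume one, and its nonzero vectors have squared length at least $1/H(z)$. By Minkowski's theorem, it has a primitive vector $u+iv$ with
\[
|u|\le n^{-1/5},\qquad|v|\le n^{1/5}.
\]
Fix a corresponding matrix $g$. A \emph{shift by $t$} will mean replacing $z$ by $z+yt$, with $t$ real. It moves $z$ by hyperbolic distance at most $|t|$, and replaces $(u,v,w_0)$ by $(u+vt,v,w(t))$.

In Cases 1--4 we move $z$ by $o(r)$ and then verify the hypotheses of Lemma \ref{test}. By \eqref{U} and $\Psi\le\Psi^*$, this proves the theorem in those cases. The moves in Cases 2--4 change $u$ and $v$ only by factors $1+o(1)$.

\smallskip
\textbf{Case 1.} \emph{$u=0$ or $|p|\ge n^{2/5}\lambda^{-2}$.}

Shift by $-u/v$, so that the vector becomes $iv$. Complete it to a basis with a vector $u'+iv'$ such that $|u'|=1/|v|$ and $|v'|\le|v|$. Replace $g$ by a matrix whose top and bottom rows correspond to $\pm iv$ and $u'+iv'$. The new data satisfy
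\begin{equation}\label{integer}
w_0\in\Z,\qquad n^{-3/5}\lambda^{-2}\ll u^2\ll n,\qquad|p|\le n^{2/5}.
\end{equation}
Take $\ell=n^{-3/5}\lambda^{-3}$ and $B=\ell^{-2}$. Then \eqref{adm} holds, $\Re A\gg\lambda^2$, and
\[
|A|^2/\Re A\ll u^4(n^2p^2\ell^2+\ell^{-2})\ll m_0^2n^{-2/5}.
\]
Lemma \ref{gauss} with $Q=1$ and $Z=A$ gives $|\Sigma|\ge1$.

In the remaining cases $|p|<n^{2/5}\lambda^{-2}$.

\smallskip
\textbf{Case 2.} \emph{$u^2\ge n^{-3/5}\lambda^{-2}$.}

By \eqref{w}, a shift with $|t|\le u^2\le n^{-2/5}$ makes $w_0$ an integer. Then \eqref{integer} holds, and we conclude as in Case 1.

From now on we also assume $u^2<n^{-3/5}\lambda^{-2}$.

\smallskip
\textbf{Case 3.} \emph{$|uv|\ge n^{-2/5}$.}

Here $|p|\ge n^{1/5}$ and $u^2n^{4/5}\ge\lambda^2$. Choose a prime $Q$ between $u^2n^{4/5}$ and $2u^2n^{4/5}$. Put $\alpha=\pi/(2nu^3v)$, so that $1/A_0=-2i\alpha$. Under a shift, $|d\alpha/dt|\asymp1/(nu^4)$. So a shift with $|t|\ll nu^4/Q\le n^{-2/5}$ makes $\alpha=b_2/Q$ with $Q\nmid b_2$.

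By \eqref{w},
\[
w_0-2\alpha m_0=g(\infty)-\frac3{2uv}.
\]
Next move $z$ so that $(u,v)$ becomes $(ue^{-t},ve^{3t})$. This preserves $\alpha$, and it moves $z$ by $O(|t|)$ because $|p|\ge1$. For some $|t|\ll|uv|/Q\ll n^{-2/5}$ we obtain $w_0-2\alpha m_0=b_1/Q$ with $b_1\in\Z$.

Define $A$ by $1/A=1/A_0+1/Z$, where $Z=\lambda^2Q^2\ll\lambda^2m_0^2n^{-2/5}$. Then $\Sigma$ is $e(\alpha m_0^2)$ times the sum in Lemma \ref{gauss}, so $|\Sigma|\ge1$. Moreover $A-A_0=|A_0|^2/(Z+A_0)$ and $|A_0|/Z\ll|p|n^{-3/5}=o(1)$. Thus $\arg B=o(1)$ and $\ell\asymp\lambda n^{-1/5}/|p|$, which gives \eqref{adm}.

\smallskip
\textbf{Case 4.} \emph{$n^{-3/5}\le|uv|<n^{-2/5}$.}

Here $m_0\gg\lambda^2$. A shift with $|t|\ll1/(n|uv|)\le n^{-2/5}$ makes $m_0$ an integer. Take $\ell=n^{-3/5}\lambda^{-1}$ and $B=\ell^{-2}$. Then \eqref{adm} holds, and
\[
|A|^2/\Re A\ll n^2u^2v^2\ell^2+u^4\ell^{-2}\ll\lambda^{-2}.
\]
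Hence $\Re(1/A)\gg\lambda^2$, and $|\Sigma|=|a_{m_0}|+o(1)\ge1$.

\smallskip
\textbf{Case 5.} \emph{$|uv|<n^{-3/5}$.}

Since $v^2=|p||uv|$, we have $u^2+v^2\le n^{-1/5}$. Write $\tau_0=C+X+iY$. The primitive vector attached to $\gamma^{-1}$ has squared length $1/Y\le3/2$. As the covolume is one, it equals $\pm(u+iv)$. This gives $|p|=Y/|X|$ and $m_0=m^*$. Consequently
\[
Y\ge n^{1/5},\qquad|X|>\lambda^2n^{-2/5}Y,\qquad \frac{m^*}Y=\frac n{2\pi}(u^4+u^2v^2)\le n^{-1/5}.
\]
Consider the Euclidean disc with centre $\tau_0$ and radius $n^{-2/5}Y$. On it, $\Re\tau-C$ has constant sign and modulus at least $1/n$. By \eqref{star}, the variation of $m^*$ on it is
\[
\ll m^*(1+|p|)n^{-2/5}\ll n^{3/5}(u^2+|uv|)\ll1 .
\]
So only $O(1)$ indices $j$ occur in the hypothesis of Lemma \ref{dom}, and each has $j+1\ll Yn^{-1/5}$. It suffices to find a point of the disc where $|D_j|\ge\lambda$ for all of them.

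If $Y\ge n^{1/2}$, the vertical diameter has length at least $n^{1/10}$. By \eqref{mono}, each $j$ excludes a part of it of length at most $\lambda$.

If $Y<n^{1/2}$, we use the horizontal diameter. Now $X^2/(X^2+Y^2)=u^2Y=o(1)$. So in \eqref{grad} we have $\arg s=o(1)$ and $|s|\ll Y^2n^{-6/5}=o(1)$. Since $\omega'(s)\sim-1/(2\sqrt{-s})$, the derivative $\partial_XD_j$ has constant sign and modulus $\gg n^{3/5}/Y$. Each $j$ excludes a part of length $O(\lambda Yn^{-3/5})=o(Yn^{-2/5})$.

In both situations the required point exists.
\end{proof}

We shall use Theorem \ref{nohole} in the following averaged form. Let $h=\log|G_C|-\Psi$, and let $d\mathcal A=Y^{-2}dX\,dY$.

\begin{lemma}\label{mean}
Let $C\in\mathbb Q$ and $2/3\le\Im\tau_0\le20n$. Then $r^{-2}\int_{\mathcal B(\tau_0,2r)}|h|\,d\mathcal A$ and the number of zeros of $G_C$ in $\mathcal B(\tau_0,r)$ are both
\[
\ll\lambda\big(1+\mu(\mathcal B(\tau_0,10r))\big).
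\]
\end{lemma}

\begin{proof}
Take $\tau_1$ from Theorem \ref{nohole}. Let $\mathcal D$ be the Euclidean disc with centre $\tau_1$ and radius $6r\Im\tau_1$, so that $\mathcal B(\tau_0,2r)\subset\mathcal D\subset\mathcal B(\tau_0,10r)$. By subharmonicity, the mean of $\log|G_C|$ over $\mathcal D$ is at least $\Psi(\tau_1)-\lambda$.

Only $m\le n$ matter in the definition of $\Psi$. So the H\"older bound for $P$ gives $\Psi=\Psi(\tau_1)+O(1)$ on $|\tau-\tau_1|\le n^{-2}$. By Jensen's formula, the mean of $\Psi$ over $\mathcal D$ is at most $\Psi(\tau_1)+O(1+\mu(\mathcal D)\log n)$. Since $h\le\lambda$ by Lemma \ref{dom}, the first bound follows.

The counting measure of the zeros is $\mu+\frac1{2\pi}\Delta h$. Integrating it against a bump function equal to $1$ on $\mathcal B(\tau_0,r)$ and supported in $\mathcal B(\tau_0,2r)$ gives the second bound.
\end{proof}

\section{The number of zeros}\label{count}

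We now prove Theorems \ref{fine} and \ref{main} and Corollary \ref{cor}. First we dispose of the highest part of the cusp.

\begin{lemma}\label{top}
For $C\in\R$, the function $G_C$ has $O(1)$ zeros with $|\Re\tau|<2$ and $Y>10n$.
\end{lemma}

\begin{proof}
For $Y\ge9n$ we have $|\zeta|>55n$, while the zeros of $L$ lie in $(0,5n)$. Hence $|L'(\zeta)/L(\zeta)|\le1/50$ and $|L(m\zeta)/L(\zeta)|\le(2m)^n$. It follows that
\[
G_C=\big(L(0)-12\delta_k/\zeta\big)+a_1qL(\zeta)(1+o(1)).
\]
The $o(1)$ term is holomorphic, so its derivative is $o(1)$ for $Y>10n$. On this half-plane, a logarithm of the quotient of the second summand by the first has derivative $2\pi i(1+\theta)$ with $|\theta|\le1/10$. At the zeros of $G_C$ it takes values in $\pi i+2\pi i\Z$. So the zeros are simple, and the real parts of any two differ by more than $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}]
We may assume that $n$ is large. Since $\varepsilon$ is arbitrary, it suffices to obtain the error $O(n^{3/5}\lambda^8)$. Let $C=-d/c$. In Steps 1--3 we assume $c\ne0$. Put
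\[
Y_0=\frac1{\lambda r}=n^{2/5}\lambda^{-6},\qquad F'=F\cap\{Y\le Y_0\}.
\]

\textbf{Step 1.} \emph{The boundary layer.}

Let $K$ be the open hyperbolic $10r$-neighbourhood of $\partial F'\cup(F\cap\{Y_0\le Y\le10n\})$. We claim that
\begin{equation}\label{layer}
r^{-2}\int_K|h|\,d\mathcal A+\#\{\text{zeros of $G_C$ in $K$}\}\ll n^{3/5}\lambda^8 .
\end{equation}
Cover $K$ by discs $\mathcal B(\tau_i,r)$ whose centres lie in $K$ and are $r$-separated. The discs $\mathcal B_i=\mathcal B(\tau_i,10r)$ have bounded overlap. By Lemma \ref{mean}, it is enough to show that $\sum_i(1+\mu(\mathcal B_i))\ll n^{3/5}\lambda^7$.

There are $O(1/r)$ centres with $Y\le2$. Near them $\Psi=\Psi^*+O(n^{1/5})$ by Lemma \ref{approx}, and $\Delta\Psi^*=n/Y^2$. Testing against a bump function gives $\mu(\mathcal B_i)\ll nr^2$. These discs contribute $O(nr)$.

In a range $Y_1\le Y\le2Y_1$ with $Y_1\ge2$, the discs lie in $O(1)$ vertical strips of width $O(\lambda rY_1)$. Their number is $O(\lambda/r)$, and by Lemma \ref{mass} their total mass is $O(\lambda rn\log n)$. Summing over $O(\log n)$ dyadic ranges proves \eqref{layer}.

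\smallskip
\textbf{Step 2.} \emph{The main term.}

Fix a smooth nondecreasing function $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $x=\Re\tau$, put
\[
\chi(\tau)=\vartheta\Big(\frac x{rY}\Big)\vartheta\Big(\frac{1-x}{rY}\Big)\vartheta\Big(\frac{\log|\tau|}r\Big)\vartheta\Big(\frac{\log|\tau-1|}r\Big)\vartheta\Big(\frac{\log(Y_0/Y)}r\Big).
\]
This function is supported in $F'$ and equals $1$ on $F'\setminus K$. It satisfies $Y^2|\Delta\chi|\ll r^{-2}$ and $\iint|\Delta\chi|\,dx\,dY\ll r^{-1}\log n$.

Let $N_\chi$ be the sum of $\chi$ over the zeros of $f_C$, which are those of $G_C$. By \eqref{layer} and Lemma \ref{top}, $N_{k,n}(\gamma(\partial F))$ and $N_{k,n}(\gamma(F))-N_\chi$ are both $O(n^{3/5}\lambda^8)$. By \eqref{layer} and Lemma \ref{approx},
\begin{align}
2\pi N_\chi&=\iint\log|G_C|\,\Delta\chi\,dx\,dY\nonumber\\
&=n\int\chi\,d\mathcal A+\iint V\Delta\chi\,dx\,dY+O(n^{3/5}\lambda^8).\label{Nchi}
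\end{align}
Here $\int\chi\,d\mathcal A=\pi/3+O(r\log n+1/Y_0)$.

\smallskip
\textbf{Step 3.} \emph{The second term.}

Let $Y_2=e^{-r}Y_0$. Since $V\ll Y$, the ranges $Y\le2$ and $Y\ge Y_2$ contribute $O(1/r)$ to $\iint V\Delta\chi$. Between them, $\partial_Y^2\chi$ is $O(Y^{-2})$ and is supported on intervals of length $O(rY)$, so it contributes $O(1)$. Integrating the term $V\partial_x^2\chi$ by parts gives
\[
\int_0^1\vartheta'(\eta)\int_2^{Y_2}\big(\partial_XV(1-C-\eta rY,Y)-\partial_XV(-C+\eta rY,Y)\big)\,dY\,d\eta .
\]
We simplify this with Lemma \ref{flux}. By \eqref{flux2} on dyadic ranges, deleting the displacements $\eta rY$ costs $O(nr\log n)$. Adding the range $0<Y<2$ costs $O(\sqrt n)$. By \eqref{flux2} with $\delta=1$, adding the range $Y>Y_2$ costs $O(n/Y_0)$. Then \eqref{flux1} yields
\[
\iint V\Delta\chi\,dx\,dY=-2\pi\kappa n^{2/3}\big((1-C)^{1/3}+C^{1/3}\big)+O(n^{3/5}\lambda^6).
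\]
Together with \eqref{Nchi}, this proves (1) for $c\ne0$.

\smallskip
\textbf{Step 4.} \emph{The case $c=0$.}

Fix $n$ and let $C\to\infty$ through rational values. Then $f_C\to f_\infty$ and $\varphi(C)\to0$. The function $\chi$ and the open sets in \eqref{layer} and Lemma \ref{top} do not depend on $C$. By Hurwitz's theorem, the formula for $N_\chi$ and the upper bounds for the number of zeros in those open sets pass to the limit. This completes the proof of (1).

\smallskip
\textbf{Step 5.} \emph{Compact sets.}

Cut $\Omega$ along the translates of $\partial F$ and move each of the finitely many pieces into $F$. The boundary of a piece lies in finitely many smooth arcs of bounded height. Its $O(r)$-neighbourhood is covered by $O_\Omega(1/r)$ discs of mass $O(nr^2)$, so it satisfies \eqref{layer}.

Let $\chi$ be the indicator function of the piece, smoothed at scale $r$. Then \eqref{Nchi} holds again. Now $V=O_\Omega(1)$, so $\iint V\Delta\chi=O_\Omega(1/r)$. The case $C=\infty$ follows as in Step 4. Adding the pieces proves (2).
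\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{three}, $\gamma(F_0)$ is the union of the domains $\gamma\gamma_1^j(F)$, $j=0,1,2$. If $C=\gamma^{-1}\infty$, their parameters $(\gamma\gamma_1^j)^{-1}\infty$ are $C$, $1-1/C$ and $1/(1-C)$. Apply Theorem \ref{fine}-(1) to each. The zeros on the common boundaries are absorbed by the error term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $\Phi$ is invariant under $\gamma_1$, so it takes all its values on $[0,1]$. For $0<C<1$ put $s=\varphi(C)\in(1,2^{2/3}]$ and $t=(C(1-C))^{1/3}$. Then $s^3=1+3st$, and
\[
\Phi(C)=s+\frac st-\frac{s^2-2t}t=2+\frac{s(s-1)^2}{s^2+s+1}.
\]
The right side increases for $s\ge1$. Hence $\min\Phi=\Phi(0)=2$ and $\max\Phi=\Phi(\frac12)=2^{2/3}+2^{4/3}-2$. The numbers $-d/c$ with $\gamma\in\Gamma_0(2)$ and $c\ne0$ include all non-integral dyadic rationals, so they are dense in $\R$. The corollary follows from the continuity of $\Phi$ and the uniformity in Theorem \ref{main}.
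\end{proof}

\end{document}
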